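\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An asymptotically exact tropical rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26C10, Secondary 30C15, 31A05}
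\keywords{real and tropical roots, Descartes' rule of signs, Newton's inequalities, quadrature domains}

\begin{abstract}
We determine, in the limit of large degree, where the positive roots of a real polynomial can lie, and how many there can be, when its tropical roots and the signs of its coefficients are both prescribed. The answer is a family of linear inequalities indexed by the non-negative subharmonic functions in the plane, in which the constant function gives Descartes' rule. These inequalities are necessary, and they are sufficient for all sign patterns whose sign changes have a positive continuous density. We also prove that a polynomial of any degree $d$ with tropical roots $\xi_1\le\dots\le\xi_d$ has at most $\frac1\pi\sum_k\sqrt{k(d-k)}\,(\xi_{k+1}-\xi_k)+2\sqrt d$ positive roots. This gives an asymptotically sharp Newton inequality for polynomials with positive coefficients and any number of real roots.
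\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule bounds the number of positive roots of a real polynomial through the signs of its coefficients and ignores their moduli. Newton's inequalities constrain the moduli, but only when all roots are real. In this paper we find what the signs and the moduli together allow when the degree is large.

\medskip
Let $P(x)=\sum_{k=0}^d a_kx^k$ with $a_0a_d\ne0$, and let $N_+(P)$ be the number of its positive roots, counted with multiplicity. The \emph{tropicalization} of $P$ is
\[
tr_P(\xi)=\max_{0\le k\le d}\,(k\xi+\log|a_k|)=\log|a_0|+\sum_{k=1}^d(\xi-\xi_k)_+ .
\]
The numbers $\xi_1\le\dots\le\xi_d$ are the \emph{tropical roots} of $P$, listed with the usual multiplicities. If $\phi_P$ is the least concave majorant on $[0,d]$ of the points $(k,\log|a_k|)$, then $\xi_k=\phi_P(k-1)-\phi_P(k)$. Every root $x$ of $P$ satisfies $\xi_1-\log2\le\log|x|\le\xi_d+\log2$.

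Forsg{\aa}rd, Novikov and Shapiro \cite{FNS} proposed to use tropical roots to bound real roots, especially for positive coefficients, where Descartes' rule says nothing about the negative roots. They multiply $a_k$ by a sufficiently log-concave weight and count the sign changes among the terms which appear in the new tropicalization. They conjecture that the weights $e^{-k^2}$ suffice, and hope that this will lead to Newton inequalities for polynomials with a non-maximal number of real roots. The search for such inequalities is continued in \cite{KSV}.

If the sequence $|a_k|$ is log-concave, every term appears in the weighted tropicalization, and any rule of this type reduces to Descartes' rule. We therefore leave that conjecture aside and use the positions of the tropical roots instead of their number. Our first result holds in every degree.

\begin{tm}\label{th:bound}
Every real or complex polynomial of degree $d$ with $a_0\neq0$ satisfies
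\begin{equation}\label{eq:bound}
N_+(P)\le\frac1\pi\sum_{k=1}^{d-1}\sqrt{k(d-k)}\;(\xi_{k+1}-\xi_k)+2\sqrt d .
\end{equation}
\end{tm}

Put $q_k=a_k^2/(a_{k-1}a_{k+1})$. Newton's inequalities state that $q_k\ge(1+\frac1k)(1+\frac1{d-k})$ if all roots are negative.

\begin{cor}\label{cor:newton}
If a polynomial of degree $d$ with positive coefficients has $r$ real roots, then
\[
\sum_{k=1}^{d-1}\sqrt{k(d-k)}\,\log^+q_k\ \ge\ \pi\,(r-2\sqrt d).
\]
\end{cor}

\begin{ex}
For $P=(1-x)^n$ we have $\xi_{k+1}-\xi_k\le n/(k(n-k))$. Hence the first term on the right of \eqref{eq:bound} is at most
\[
\frac n\pi\int_{1/2}^{n-1/2}\frac{dk}{\sqrt{k(n-k)}}\le n-0.9\sqrt n .
\]
So the order of the term $2\sqrt d$ cannot be lowered. Replacing $x$ by $x^m$ changes neither the first term nor $N_+$. Thus \eqref{eq:bound} is asymptotically an equality for $(1-x^m)^n$ whenever $m=o(n)$, and the constant $1/\pi$ is sharp throughout the range $\sqrt d\ll N_+\le d$.
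\end{ex}

To state the complete rule we need some notation. For a compactly supported probability measure $\tau$ on $\bR$, let $F_\tau$ be its distribution function and $\xi_\tau(s)$, $0<s<1$, its quantile function. Put
\[
B_\tau(\xi)=\int(\xi-t)_+\,d\tau(t),\qquad
\phi_\tau(s)=\min_{\xi}\,(B_\tau(\xi)-s\xi)=-\int_0^s\xi_\tau(t)\,dt .
\]

\begin{defi}\label{def:profile}
A \emph{profile} is a pair $(\tau,\vt)$, where $\tau$ is as above, $\vt\colon[0,1]\to[0,1]$ is continuous, and either $\tau$ has no atoms or $\vt\equiv1$. A sequence of real polynomials $P_d$ of degrees $d\to\infty$ is \emph{subordinate} to $(\tau,\vt)$ if
\begin{enumerate}
\item[(a)] the tropical roots stay in a bounded interval, and $\frac1d\sum_k\delta_{\xi_k}\to\tau$ weakly;
\item[(b)] for all $0\le s<s'\le1$, the coefficients $a_k$ with $sd\le k\le s'd$ have at most $d\int_s^{s'}\vt+o(d)$ sign changes.
\end{enumerate}
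A sequence of sign patterns $\eps^{(d)}\in\{\pm1\}^{d+1}$ has \emph{density} $\vt$ if the corresponding numbers of sign changes are equal to $d\int_s^{s'}\vt+o(d)$.
\end{defi}

For $\vt\equiv1$ condition (b) is empty. After the substitution $x\mapsto-x$, this case covers all real roots of polynomials with positive coefficients.

Let $\cS$ be the cone of non-negative continuous subharmonic functions on $\bC$. The following is our main result.

\begin{tm}\label{th:main}
Let $(\tau,\vt)$ be a profile and $\mu$ a finite positive measure on $\bR$. Consider the condition
\begin{equation}\label{eq:rule}
\int_\bR h\,d\mu\ \le\ \frac1{2\pi}\int_0^1\!\int_{-\pi\vt(s)}^{\pi\vt(s)}h\big(\xi_\tau(s)+i\theta\big)\,d\theta\,ds
\qquad\text{for all }h\in\cS .
\end{equation}
\begin{enumerate}
\item[(i)] Let $P_d$ be subordinate to $(\tau,\vt)$. If the measures $\frac1d\sum\delta_{\log x}$, summed over the positive roots $x$ of $P_d$ with multiplicities, converge weakly to $\mu$, then \eqref{eq:rule} holds.
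\item[(ii)] Conversely, assume \eqref{eq:rule} and $\vt>0$, and let $\eps^{(d)}$ be any sign patterns of density $\vt$. Then there are polynomials $P_d$, subordinate to $(\tau,\vt)$, with
\[
\sgn a_k=\eps_k^{(d)},\qquad \log|a_k|=d\,\phi_\tau(k/d)+o(d)\quad\text{uniformly in }k,
\]
and sets $X_d$ of distinct positive roots of $P_d$, such that $\frac1d\sum_{x\in X_d}\delta_{\log x}\to\mu$. If $\vt$ has zeros, the same holds for suitably chosen sign patterns.
\end{enumerate}
\end{tm}

The right-hand side of \eqref{eq:rule} is $\int h\,d\nu$, where $\nu$ is the restriction of $\tau\otimes d\theta/2\pi$ to the compact set
\[
D=\{\xi+i\theta:\ \xi\in\supp\tau,\ |\theta|\le\pi\vt(F_\tau(\xi))\}.
\]
So the moduli of the coefficients give the density of $\nu$, and their signs give the height of $D$. The choice $h=1$ yields $\mu(\bR)\le\int_0^1\vt$, which is Descartes' rule. From now on we fix $L$ with $\supp\tau\subset[-L,L]$.

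\begin{cor}\label{cor:max}
The largest value of\/ $\limsup N_+(P_d)/d$ over the sequences subordinate to $(\tau,\vt)$ is
\[
\cR(\tau,\vt)=\inf\Big\{\int h\,d\nu:\ h\in\cS,\ h\ge1\text{ on }[-L,L]\Big\}.
\]
In particular, $\cR(\tau,1)$ is the largest asymptotic proportion of real roots for polynomials with positive coefficients whose tropical roots satisfy {\rm(a)}.
\end{cor}

For a large class of profiles this extremal problem has an explicit solution, namely the bound of Theorem~\ref{th:bound}. Put
\[
\gamma_\tau(s)=\frac1{\pi^2}\int_0^1\log\left|\frac{\sqrt{t(1-s)}+\sqrt{s(1-t)}}{\sqrt{t(1-s)}-\sqrt{s(1-t)}}\right|d\xi_\tau(t).
\]

\begin{tm}\label{th:explicit}
For every profile,
\[
\cR(\tau,\vt)\le\frac1\pi\int_\bR\sqrt{F_\tau(\xi)(1-F_\tau(\xi))}\,d\xi ,
\]
and equality holds if $\gamma_\tau\le\vt$ almost everywhere.
\end{tm}

\begin{ex}\label{ex:gauss}
Let $\tau$ be uniform on $[-R,R]$, which corresponds to the Gaussian moduli $|a_k|=e^{Rk(d-k)/d+o(d)}$. For $R\le\pi$, the largest proportion of real roots of such polynomials with positive coefficients is exactly $R/4$.

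Now let $\vt(s)=\frac{2b}\pi\sqrt{s(1-s)}$ with $0<b\le\pi$, so that $D$ is an ellipse with semi-axes $R$ and $b$. Descartes' rule gives the bound $b/4$, whereas $\cR(\tau,\vt)=\min(b,R)/4$. Thus Descartes' rule is asymptotically attainable precisely when $b\le R$. See \S\ref{sec:appl} for the verification.
\end{ex}

We now compare these results with earlier ones. Tropical roots control the moduli of the complex roots by the inequalities of Hadamard, Ostrowski and P\'olya, see \cite{AGS}. Theorem~\ref{th:main} is a counterpart of those inequalities for real roots. The bounds of Schur and Erd\H{o}s--Tur\'an on real roots, see \cite{SW} for the sharp form of the latter, use a single norm of the polynomial. Borwein, Erd\'elyi and K\'os \cite{BEK} found the sharp order $\sqrt d$ when the coefficients are bounded by the extreme ones, which is the case $\xi_1=\xi_d$ of Theorem~\ref{th:bound}. The Newton polygon bounds the number of real roots of random polynomials with high probability \cite{So}. The sharp Newton-type inequalities of \cite{KSV} concern polynomials with at most two non-real roots, and the relation between roots and coefficient profiles of real-rooted polynomials is described in \cite{JKM}.

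Closest to Theorem~\ref{th:main} is the description by Bergweiler and Eremenko \cite{BE} of the limit distributions of all complex zeros of polynomials with positive coefficients. It does not separate real roots from nearby non-real ones, and it treats no other sign patterns.

Several ideas in the proofs are classical. Inequalities such as \eqref{eq:rule}, and their relation to the sweeping of measures, come from the theory of subharmonic quadrature domains \cite{Sa}. Lemma~\ref{lm:fabry} adapts the proof of Fabry's theorem on sign changes; compare \cite{EN}. Integrals similar to \eqref{eq:Jphi} govern fast decreasing polynomials \cite{IT}.

\section{Introductory results and Theorem~\ref{th:bound}}

We begin with an inequality which has no error term. For a polynomial $Q$ of degree $d$ with positive coefficients, put
\[
s(x)=\frac{xQ'(x)}{d\,Q(x)},\qquad J(Q)=\frac d\pi\int_0^\infty\sqrt{s(x)(1-s(x))}\,\frac{dx}x .
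\]

\begin{prop}\label{pr:julia}
Let $Q=\sum_{k=0}^d b_kx^k$ with all $b_k>0$. Assume that $|a_k|\le b_k$ for all $k$, with equality for $k=0$ and $k=d$. Then $N_+(P)\le J(Q)$.
\end{prop}

Equality holds for $P=(1-x)^d$ and $Q=(1+x)^d$.

\begin{proof}
The function $s(x)$ maps $(0,\infty)$ onto $(0,1)$ and has positive derivative. Since $b_1>0$ and $b_{d-1}>0$, it is also locally biholomorphic at $0$ and $\infty$. Therefore its inverse has the form $\log x=\xi(s)=\log\frac s{1-s}+\eta(s)$, with $\eta$ real analytic on $[0,1]$.

Let $S(\om)=(1+\om)^2/(4\om)$, so that $S(e^{i\al})=\cos^2(\al/2)$. Choose $H$ holomorphic near the closed unit disc and real on the real axis, with $\Re H=\eta\circ S$ on the unit circle. Put
\[
\Xi(\om)=2\log\frac{1+\om}{1-\om}+H(\om),\qquad X=e^{\Xi}.
\]
Then $\Re\Xi=\xi\circ S$ on the circle. The function $X$ has a double zero at $-1$ and a double pole at $1$, and it maps $(-1,1)$ onto $(0,\infty)$. Integrating by parts, we get
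\begin{equation}\label{eq:fourier}
\Xi'(0)=\frac2\pi\int_0^\pi\xi\big(\cos^2\tfrac\al2\big)\cos\al\,d\al=\frac4\pi\int_0^1\sqrt{s(1-s)}\,d\xi(s).
\end{equation}
Thus $J:=J(Q)=d\,\Xi'(0)/4$.

It follows that $J/\om-d\,S\,\Xi'$ is holomorphic near the closed disc, except for a simple pole at $1$ with residue $2d$. Let $E$ be the function with this logarithmic derivative and with $E(-1)=1/b_0$. It is holomorphic and has a zero of order $2d$ at $1$. Along the circle,
\[
\frac{\partial}{\partial\al}\log|E|=-d\,S\,\frac{\partial}{\partial\al}\Re\Xi=-\frac{\partial}{\partial\al}\log Q(|X|),
\]
so that $|E|=1/Q(|X|)$ there. Hence $G=E\cdot(P\circ X)$ is holomorphic near the closed disc, $|G|\le1$ in the disc, and $|G(\pm1)|=1$. Furthermore,
\[
\frac{\om G'}G=J+\om\,\Xi'\cdot\Big(\frac{XP'(X)}{P(X)}-d\,S\Big).
\]
At $\om=\pm1$ the bracket has a double zero, while $\Xi'$ has a simple pole. So $\om G'/G=J$ at both points.

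The positive roots of $P$ give zeros $\om_1,\dots,\om_N\in(-1,1)$ of $G$, where $N=N_+(P)$. We now argue as in Julia's lemma. Divide $G$ by the Blaschke product with these zeros. The modulus of the quotient is still maximal at $\pm1$, so its outward logarithmic derivative at these points is non-negative. This means that
\[
J\ge\sum_j\frac{1+\om_j}{1-\om_j}\qquad\text{and}\qquad J\ge\sum_j\frac{1-\om_j}{1+\om_j}.
\]
Adding the two inequalities gives $2J\ge2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Apply Proposition~\ref{pr:julia} with $b_k=e^{\phi_P(k)}$. For real $k\in[0,d]$ let
\[
\Phi(k)=\inf_{x>0}\,(\log Q(x)-k\log x),
\]
so that $\Phi'(k)=-\xi(k/d)$ and $\Phi\ge\phi_P$.

Fix $k\in(0,d)$ and a supporting line of $\phi_P$ at $k$, with slope $-t$. Then $b_j\le e^{\phi_P(k)-(j-k)t}$ for all $j$. For $x=e^ty$ with $0<y<1$, this gives $Q(x)x^{-k}\le e^{\phi_P(k)}y^{-k}/(1-y)$. Taking $y=k/(k+1)$, we obtain
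\[
\Phi(k)-\phi_P(k)\le e(k):=(k+1)\log(k+1)-k\log k .
\]
By symmetry, $\Phi(k)-\phi_P(k)\le e(d-k)$ as well.

The number $J(Q)$ and the first term on the right of \eqref{eq:bound} are the integrals of $\frac1\pi\sqrt{k(d-k)}$ against the measures $-\Phi''$ and $-\phi_P''$. After two integrations by parts, their difference becomes
\begin{equation}\label{eq:Jphi}
\frac{d^2}{4\pi}\int_0^d\frac{\Phi(k)-\phi_P(k)}{(k(d-k))^{3/2}}\,dk .
\end{equation}
The boundary terms vanish because $e(k)=O(k\log(1/k))$ as $k\to0$. Finally, \eqref{eq:Jphi} is at most
\begin{align*}
\frac{d^2}{2\pi}\int_0^{d/2}\frac{e(k)\,dk}{(k(d-k))^{3/2}}
&=\frac1\pi\int_0^{d/2}\log\Big(1+\frac1k\Big)\frac{d-2k}{\sqrt{k(d-k)}}\,dk\\
&\le\frac{\sqrt d}\pi\int_0^\infty\log\Big(1+\frac1k\Big)\frac{dk}{\sqrt k}=2\sqrt d .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
If $\xi_{k+1}>\xi_k$, then $\phi_P(k)=\log a_k$, while $\phi_P(k\pm1)\ge\log a_{k\pm1}$. Hence $\xi_{k+1}-\xi_k\le\log^+q_k$ for all $k$. Apply Theorem~\ref{th:bound} to $P(-x)$.
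\end{proof}

In the next two sections we use the following standard facts, see \cite[Theorem~4.1.9]{Ho1}. Let $u_d$ be subharmonic functions on $\bC$ which are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. Along this subsequence the Laplacians converge weakly, and \emph{Hartogs' lemma} holds:
\[
\limsup\,\sup_K\,(u_d-g)\le\sup_K\,(u-g)
\]
for compact $K$ and continuous $g$. In particular, $\limsup u_d(\zeta_d)\le u(\zeta)$ if $\zeta_d\to\zeta$.

\section{Theorem~\ref{th:main}: necessity}

For $\zeta=\xi+i\theta\in\bC$, put
\[
U_P(\zeta)=\max_{|t|\le|\theta|}\log|P(e^{\xi+it})| .
\]

\begin{lm}\label{lm:U}
The function $U_P$ is subharmonic. If $x>0$ is a root of $P$ of multiplicity $m$, then $\frac1{2\pi}\Delta U_P$ has mass at least $m$ at the point $\log x$.
\end{lm}

\begin{proof}
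The function $e^{U_P}$ is continuous. Let $u(\zeta)=\log|P(e^\zeta)|$, and suppose that the maximum defining $U_P(\xi_0+i\theta_0)$ is attained at $t_0$. According as $t_0=\theta_0$, $t_0=-\theta_0$ or $|t_0|<|\theta_0|$, take the function $u(\zeta)$, $u(\bar\zeta)$ or $u(\zeta+i(t_0-\theta_0))$. It is subharmonic, it equals $U_P$ at $\xi_0+i\theta_0$, and it does not exceed $U_P$ nearby. This gives the sub-mean value inequality. The second claim holds because $U_P(\zeta)\le m\log|\zeta-\log x|+O(1)$ near $\log x$.
\end{proof}

Let $P_d$ be as in Theorem~\ref{th:main}(i), normalized by $|a_0|=1$. Write $B=B_\tau$ and $F=F_\tau$. Then $tr_{P_d}/d\to B$ locally uniformly. We have $U_P\le tr_P+\log(d+1)$ everywhere, and Cauchy's inequalities give $U_P\ge tr_P$ for $|\theta|\ge\pi$. So along a subsequence $U_{P_d}/d$ converges to a subharmonic function $U$, and
\begin{equation}\label{eq:U}
U(\xi+i\theta)\le B(\xi)\ \text{ with equality for }|\theta|\ge\pi,\qquad \Delta U\ge2\pi\mu .
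\end{equation}
The signs of the coefficients enter through the next statement.

\begin{lm}\label{lm:fabry}
$U(\xi+i\theta)=B(\xi)$ at every point outside $D$.
\end{lm}

\begin{proof}
If $\xi\notin\supp\tau$, then $B$ is affine near $\xi$. In a vertical strip, $U-B$ is then subharmonic and attains its maximum $0$, so it vanishes.

It remains to treat $\xi^*\in\supp\tau$ and $\pi\vt(F(\xi^*))<\theta<\pi$. In this case $\vt\not\equiv1$, so $\tau$ has no atoms. Take a small $\epsilon>0$ and put $s=F(\xi^*-\epsilon)$, $s'=F(\xi^*+\epsilon)$. Then $s<s'$, and the mean of $\vt$ over $[s,s']$ is less than $\theta/\pi$.

Let $W=\bZ\cap[sd,s'd]$ and $n=|W|$. Let $Y$ consist of the first and the last $\lceil\eta d\rceil$ points of $W$, where $\eta>0$ is small. For each sign change among the coefficients $a_k$, $k\in W$, choose a half-integer between the two indices involved, and call the set of these half-integers $Z$. Consider
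\[
f(k)=\prod_{m\in Z}\sin\frac{\pi(k-m)}n\,\prod_{l\in Y}\sin^2\frac{\pi(k-l)}n=\sum_{|j|\le M}c_je^{\pi ijk/n},
\]
where $M=|Z|+2|Y|$. If $\eta$ is small and $d$ is large, then $\pi M/n\le\theta<\pi$. The non-zero numbers $f(k)a_k$, $k\in W$, all have the same sign.

Since $|f|$ has period $n$, its maximum over $\bZ$ is attained at some $k_0\in W\setminus Y$. Discrete Fourier inversion modulo $2n$ gives $|c_j|\le|f(k_0)|$. Put $t=\xi_{k_0}$. Then
\begin{equation}\label{eq:upper}
\Big|\sum_kf(k)a_ke^{kt}\Big|=\Big|\sum_jc_jP_d(e^{t+\pi ij/n})\Big|\le(2M+1)\,|f(k_0)|\,e^{U_{P_d}(t+i\theta)} .
\end{equation}

We estimate the left-hand side from below. As $\tau$ has no atoms, the edge of the graph of $\phi_{P_d}$ with slope $-t$ has length $o(d)$. So one of its endpoints $k_1$ lies in $W\setminus Y$, and $\ell=|k_1-k_0|=o(d)$. At this endpoint $|a_{k_1}|e^{k_1t}=e^{tr_{P_d}(t)}$.

Modulo $n$, the distances from $k_1$ to the zeros of $f$ have the form $j/2$ with $1\le j\le n$, and each occurs at most four times, counting multiplicities. Using $|\sin a|\le|\sin b|+|a-b|$ and $\sin\frac{\pi j}{2n}\ge\frac jn$, we get
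\[
\log\Big|\frac{f(k_0)}{f(k_1)}\Big|\le4\sum_{j=1}^n\log\Big(1+\frac{\pi\ell}j\Big)=o(d).
\]
Next, every $k\notin W$ is at distance at least $\eta d$ from $k_0$. Since $\xi_\tau$ is strictly increasing, there is $c>0$, independent of $d$, such that $|a_k|e^{kt}\le e^{tr_{P_d}(t)-cd}$ for these $k$.

The terms with $k\in W$ do not cancel, and the others are negligible. So the left-hand side of \eqref{eq:upper} is at least $|f(k_0)|e^{tr_{P_d}(t)-o(d)}$, and therefore $U_{P_d}(t+i\theta)\ge dB(t)-o(d)$.

The numbers $t$ have a limit point $t^*$ with $|t^*-\xi^*|\le\epsilon$, and Hartogs' lemma gives $U(t^*+i\theta)\ge B(t^*)$. Now let $\epsilon\to0$ and use the upper semicontinuity of $U$. Negative $\theta$ are covered by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(i)}]
By \eqref{eq:U} and Lemma~\ref{lm:fabry}, the function $v=B-U$ is non-negative and vanishes outside $D$. Outside $D$ we have $\Delta U=\tau\otimes d\theta$, which gives no mass to $\bR$. So $\mu$ is carried by $D$. The measure $\Delta v=\tau\otimes d\theta-\Delta U$ is also carried by $D$, and hence $\Delta v\le2\pi(\nu-\mu)$. For smooth $h\in\cS$,
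\[
0\le\int v\,\Delta h=\int h\,\Delta v\le2\pi\Big(\int h\,d\nu-\int h\,d\mu\Big).
\]
The general case follows by mollifying $h$.
\end{proof}

\section{Theorem~\ref{th:main}: sufficiency}

The proof has three steps. First we turn \eqref{eq:rule} into a potential. Next we use this potential to estimate exponential sums whose bases are the prescribed roots. Finally we show that such a sum cannot follow the prescribed signs, which by linear duality produces the polynomial.

\subsection{Sweeping}

Assume \eqref{eq:rule}. The functions $(\pm\Re\zeta-L)_+$ show that $\mu$ is carried by $[-L,L]$.

\begin{lm}\label{lm:sweep}
The measure $\mu$ is carried by $D$. There are a measure $\sigma$ with $0\le\sigma\le\nu$ and an integrable function $v\ge0$, vanishing outside $D$, such that $\Delta v=2\pi(\sigma-\mu)$.
\end{lm}

\begin{proof}
The measures $\sigma$ with $0\le\sigma\le\nu$ form a weakly compact convex set. We claim that one of them satisfies $\int h\,d\mu\le\int h\,d\sigma$ for all continuous subharmonic $h$, of any sign.

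If not, then by compactness finitely many of these inequalities are incompatible. Separating convex sets in a finite-dimensional space, we find a non-negative combination $h$ of the functions involved such that $\int h\,d\sigma<\int h\,d\mu$ for every $\sigma$. Take $\sigma=\nu|_{\{h>0\}}$. This gives $\int h_+\,d\nu<\int h_+\,d\mu$, contrary to \eqref{eq:rule}.

For the measure $\sigma$ just found, put
\[
v(\zeta)=\int\log|\zeta-w|\,d\sigma(w)-\int\log|\zeta-w|\,d\mu(w).
\]
The first integral is finite, since $\sigma\le\nu$. The functions $h=\pm1$ show that $\sigma$ and $\mu$ have equal masses. The functions $h(w)=\max(\log|\zeta-w|,-M)$, with $M\to\infty$, show that $v\ge0$.

The complement of $D\cup\supp\mu$ is connected, because each of its points is joined to infinity by a vertical ray. In this complement $v$ is harmonic and non-negative, and $v(\infty)=0$. So $v$ vanishes there. Thus $v=0$ almost everywhere outside $D$, and consequently $\mu$ is carried by $D$.
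\end{proof}

Suppose now that $\vt>0$. We make some room between $D$ and the boundary prescribed by $\vt$. Take $\la,\eta\in(0,1)$. Let $\la_*$ denote the image of a measure under $\zeta\mapsto\la\zeta$, and let $\tau_0$ be the uniform probability measure on $[-L-1,L+1]$. Put
\begin{gather*}
\tau'=(1-\eta)\la_*\tau+\eta\tau_0,\qquad v'(\zeta)=\la(1-\eta)\,v(\zeta/\la),\\
\mu'=\la(1-\eta)\la_*\mu,\qquad\sigma'=\la(1-\eta)\la_*\sigma .
\end{gather*}
Then $\Delta v'=2\pi(\sigma'-\mu')$ and $\sigma'\le\tau'\otimes d\theta/2\pi$. Both $v'$ and $\mu'$ vanish outside $D'=\la D$.

We have $|F_{\tau'}(\la\xi)-F_\tau(\xi)|\le\eta$. The function $\vt$ is positive and uniformly continuous, and $\vt\circ F_{\tau'}$ is continuous by Definition~\ref{def:profile}. So if $\eta$ is small in terms of $\la$, then $D'$ has a compact neighborhood $K$ such that
\begin{equation}\label{eq:K}
|\xi|\le L+\tfrac12\quad\text{and}\quad|\theta|<\pi\vt(F_{\tau'}(\xi))\qquad\text{for all }\xi+i\theta\in K .
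\end{equation}

We fix such $\la$ and $\eta$, and write $B=B_{\tau'}$ and $\phi=\phi_{\tau'}$. Note that $B$ is strictly convex on $[-L-1,L+1]$. For each $d$ choose $r=\lfloor d\mu'(\bR)\rfloor$ distinct points $x_j>0$ such that $\frac1d\sum\delta_{\log x_j}\to\mu'$ and all $\log x_j$ are within $o(1)$ of $\supp\mu'$.

\subsection{Exponential sums}

For $z\in\bC$, put
\[
H(z)=\max_{\zeta\in K}\big(\Re(z\zeta)-B(\Re\zeta)\big).
\]

\begin{lm}\label{lm:interp}
Let $f(\kappa)=\sum_jc_jx_j^\kappa$ satisfy $|f(k)|\le e^{-d\phi(k/d)}$ for $k=0,\dots,d$. Then
\[
|f(\kappa)|\le e^{dH(\kappa/d)+o(d)}\qquad\text{for all }\kappa\in\bC,
\]
where $o(d)$ does not depend on $f$ or $\kappa$.
\end{lm}

We shall use H\"ormander's theorem \cite[Theorem~4.4.2]{Ho2} in the following form. If $\psi$ is subharmonic on $\bC$ and $\int|g|^2e^{-2\psi}<\infty$, then the equation $\bar\partial w=g$ has a solution with $\int|w|^2e^{-2\psi}(1+|x|^2)^{-2}\le\int|g|^2e^{-2\psi}$. All integrals here are taken with respect to area.

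\begin{proof}
We work in the plane of $x=e^\zeta$, with the principal branch of the logarithm. By \eqref{eq:K}, the set $K$ lies in the strip $|\theta|<\pi$. Put $\beta(x)=B(\log|x|)$ and $q(x)=\int\log|x-e^t|\,d\mu'(t)$.

The Laplacian of $\beta(x)-v'(\log x)-q(x)$ is the image of the positive measure $\tau'\otimes d\theta-2\pi\sigma'$. So this function agrees almost everywhere with a subharmonic function $p$. We have $p+q\le\beta$, with equality outside $\exp D'$. Let
\[
\psi(x)=d\,p(x)+\sum_j\log|x-x_j| .
\]
Then $\psi/d\to p+q$ in $L^1_{loc}$, and uniformly on compact sets disjoint from $\exp D'$. Moreover,
\begin{equation}\label{eq:psi}
\psi\le d\beta+o(d)\qquad\text{uniformly on }\bC .
\end{equation}
On the disc $|x|\le e^{L+2}$ this is Hartogs' lemma. Outside this disc it holds because $\psi-d\beta=(r-d\mu'(\bR))\log|x|+o(d)$.

Take a smooth function $\chi$ supported in $\exp K$ and equal to $1$ near $\exp D'$. Solve $\bar\partial w=x^\kappa\bar\partial\chi$ by H\"ormander's theorem, and write $T=e^{dH(\kappa/d)}$. On $\exp K$ we have $|x^\kappa|\le Te^{d\beta}$, and on the support of $\bar\partial\chi$ we have $\psi=d\beta+o(d)$. Hence
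\[
\int|w|^2e^{-2\psi}(1+|x|^2)^{-2}\le T^2e^{o(d)} .
\]
Near each $x_j$ the function $w$ is holomorphic and $e^{-2\psi}$ is not integrable, so $w(x_j)=0$. Therefore $G=\chi x^\kappa-w=\sum_kG_kx^k$ is an entire function with $G(x_j)=x_j^\kappa$. By \eqref{eq:psi} and the orthogonality of the monomials,
\[
|G_k|^2\int|x|^{2k}e^{-2d\beta}(1+|x|^2)^{-2}\le T^2e^{o(d)} .
\]

For $k>d$ the integral diverges, so $G_k=0$. For $k\le d$, let $\xi\in[-L-1,L+1]$ minimize $B(\xi)-k\xi/d$. Restricting the integral to the annulus $|\log|x|-\xi|\le1/d$ shows that it is at least $e^{-2d\phi(k/d)-o(d)}$. Thus $|G_k|\le Te^{d\phi(k/d)+o(d)}$. It remains to observe that
\[
f(\kappa)=\sum_jc_jG(x_j)=\sum_{k=0}^dG_kf(k).\qedhere
\]
\end{proof}

\subsection{Prescribing the signs}

Fix $\delta\in(0,1)$ and put $\phi^\pm(s)=\phi(s)\pm\delta s(1-s)$. We write $\eps_k$ for $\eps_k^{(d)}$.

\begin{prop}\label{pr:exist}
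For all large $d$ there is a real polynomial $\sum_{k=0}^da_kx^k$ which vanishes at all the points $x_j$ and satisfies
\begin{equation}\label{eq:box}
e^{d\phi^-(k/d)}\le\eps_ka_k\le e^{d\phi^+(k/d)},\qquad 0\le k\le d .
\end{equation}
\end{prop}

\begin{proof}
Suppose that this fails for infinitely many $d$. For such $d$, the image of the box \eqref{eq:box} under evaluation at the points $x_j$ is a compact convex set which misses the origin. So there is $f(\kappa)=\sum c_jx_j^\kappa$, with real $c_j$, such that $\sum_ka_kf(k)>0$ on the whole box.

Normalize $f$ by $\max_k|f(k)|e^{d\phi(k/d)}=1$, and let the maximum be attained at $k_d$. Evaluating at the point of the box where one coordinate has its largest modulus and all the others their smallest, we get
\begin{equation}\label{eq:almost}
\eps_kf(k)\ge-(d+1)e^{-d\phi^+(k/d)},\qquad0\le k\le d .
\end{equation}

Pass to a subsequence with $k_d/d\to s_0$. Lemma~\ref{lm:interp} gives $H(s_0)\ge-\phi(s_0)$. On the other hand, $s_0\xi-B(\xi)\le-\phi(s_0)$ for every $\xi$. Hence $H(s_0)=-\phi(s_0)$, and the real part $\xi_0$ of any point of $K$ which realizes $H(s_0)$ minimizes $B(\xi)-s_0\xi$.

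Since $|\xi_0|\le L+\frac12$, this determines $\xi_0$ uniquely and forces $0<s_0<1$. Also $\vt(F_{\tau'}(\xi_0))=\vt(s_0)$, because either $\tau'$ has no atoms or $\vt\equiv1$. So \eqref{eq:K} gives
\begin{equation}\label{eq:theta0}
\theta_0:=\max\{|\theta|:\ \xi_0+i\theta\in K\}<\pi\vt(s_0).
\end{equation}
If $\zeta_z$ realizes $H(s_0+z)$, then $H(s_0+z)\le H(s_0)+\Re(z\zeta_z)$. As $z\to0$, every limit point of $\zeta_z$ realizes $H(s_0)$. Therefore
\begin{equation}\label{eq:H}
H(s_0+z)\le-\phi(s_0)+\xi_0\Re z+\theta_0|\Im z|+o(|z|).
\end{equation}

Next we correct $f$ so that it follows the signs exactly near $k_d$. Put $\delta_0=\frac12\delta s_0(1-s_0)$ and fix a small $\rho>0$. Let $I$ be the set of integers $k$ with $|k-k_d|\le\rho d$. Let $m_1,\dots,m_V$ be the half-integers at which $\eps_k$, $k\in I$, changes sign. Put
\[
g(\kappa)=\pm\frac{4^V}{V!}\prod_{j=1}^V(\kappa-m_j).
\]
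The $j$-th smallest distance from an integer to the points $m_1,\dots,m_V$ is at least $j/4$. So, for the proper choice of the sign, $\eps_kg(k)\ge1$ on $I$. On the disc $|\kappa-k_d|\le\rho d$ we have $|g|\le(8\rho d)^V/V!\le e^{8\rho d}$.

Consider $\tilde f=f+e^{-d\phi(s_0)-d\delta_0}g$. If $\rho$ is small and $d$ is large, then \eqref{eq:almost} gives $\eps_k\tilde f(k)>0$ for all $k\in I$. So $\tilde f$ has a zero in each interval $(m_j-\frac12,m_j+\frac12)$.

Assume also that $(L+9)\rho\le\delta_0$. Then the added term is at most $e^{-d\phi(s_0)-(L+1)\rho d}$ on the disc. Hence $\log|\tilde f(k_d)|=-d\phi(s_0)+o(d)$. By Lemma~\ref{lm:interp} and \eqref{eq:H}, for $|z|=\rho$,
\[
\log|\tilde f(k_d+dz)|\le d\big(-\phi(s_0)+\xi_0\Re z+\theta_0|\Im z|+o(\rho)\big)+o(d),
\]
where $o(\rho)$ does not depend on $d$. Jensen's formula now yields
\[
\sum_{j=1}^V\log\frac{\rho d}{|m_j-k_d|+\frac12}\le d\Big(\frac2\pi\theta_0\rho+o(\rho)\Big)+o(d).
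\]
Divide by $d$ and let $d\to\infty$. As the sign patterns have density $\vt$, we obtain
\[
\int_{-\rho}^\rho\vt(s_0+t)\log\frac\rho{|t|}\,dt\le\frac2\pi\theta_0\rho+o(\rho).
\]
The left-hand side equals $2\rho\,\vt(s_0)+o(\rho)$. Letting $\rho\to0$, we contradict \eqref{eq:theta0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(ii)}]
The functions $\phi^+$ and $\phi^-$ agree at $0$ and at $1$, and their slopes lie in $[-L-2,L+2]$. So the tropical roots of any polynomial satisfying \eqref{eq:box} lie in $[-L-2,L+2]$.

Let $\la\to1$, $\eta\to0$ and $\delta\to0$, keeping $\eta$ small in terms of $\la$. Then $\mu'\to\mu$ weakly and $\phi^\pm\to\phi_\tau$ uniformly. If the parameters vary slowly enough with $d$, Proposition~\ref{pr:exist} gives polynomials $P_d$ with the required signs, moduli and roots. The concave functions $\phi_{P_d}(sd)/d$ converge uniformly to $\phi_\tau$. So their derivatives converge almost everywhere, which gives condition (a).

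If $\vt$ has zeros, note that \eqref{eq:rule} remains true when $\vt$ is increased. Apply the case just proved to $\min(1,\vt+1/n)$, and let $n\to\infty$ slowly with $d$.
\end{proof}

\section{Application to the maximal number of real roots}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The logarithms of the positive roots of a subordinate sequence are bounded. So every subsequence has a further subsequence to which Theorem~\ref{th:main}(i) applies, and the limit $\mu$ is carried by $[-L,L]$. Hence $\limsup N_+(P_d)/d\le\cR$, where $\cR=\cR(\tau,\vt)$.

Conversely, by Theorem~\ref{th:main}(ii) it suffices to find a measure of mass $\cR$ on $[-L,L]$ which satisfies \eqref{eq:rule}. Suppose that there is none. The separation argument of Lemma~\ref{lm:sweep} gives one function $h\in\cS$ with $\int h\,d\mu>\int h\,d\nu$ for all measures $\mu$ of mass $\cR$ on $[-L,L]$. Then $\cR\min_{[-L,L]}h>\int h\,d\nu$, contrary to the definition of $\cR$.

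For the last claim, take $\vt\equiv1$ and alternating signs, and replace $x$ by $-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Denote the right-hand side of the inequality by $J_\tau$. The first term on the right of \eqref{eq:bound} equals $\frac d\pi\int\sqrt{F_d(1-F_d)}\,d\xi$, where $F_d$ is the distribution function of the tropical roots. By dominated convergence, $\cR(\tau,\vt)\le J_\tau$.

Assume that $\gamma_\tau\le\vt$ and $J_\tau>0$. Let $\Xi$ be holomorphic in the unit disc and real on the real axis, with real part equal to the Poisson integral of $\xi_\tau(\cos^2\frac\al2)$. As in \eqref{eq:fourier}, $\Xi'(0)=4J_\tau$.

The conjugate function of the indicator of the arc $|\al|<\beta$ is
\[
\frac1\pi\log\left|\frac{\sin\frac{\al+\beta}2}{\sin\frac{\al-\beta}2}\right| .
\]
Integrating this against $d\xi_\tau(t)$, with $t=\cos^2\frac\beta2$, we get
\[
\Xi(e^{i\al})=\xi_\tau(s)+i\pi\gamma_\tau(s),\qquad s=\cos^2\tfrac\al2,
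\]
for almost all $\al\in(0,\pi)$. In particular $\Xi$ is bounded, and it maps the upper half-disc into the upper half-plane.

We claim that $\mu=J_\tau\,\delta_{\Xi(0)}$ satisfies \eqref{eq:rule}. It suffices to consider smooth $h\in\cS$ which are even in $\theta$. Put
\[
A(\xi+i\theta)=\int_0^\theta h(\xi+it)\,dt .
\]
Since $\Delta A=\int_0^\theta\Delta h\,dt$, the function $A$ is subharmonic for $\theta>0$, and it vanishes on $\bR$. Thus $A\circ\Xi$ is bounded and subharmonic in the upper half-disc, and vanishes on the diameter. It is therefore majorized there by the Poisson integral of its boundary values on the circle, which are odd in $\al$. Comparing the vertical derivatives at $0$, we find
\[
h(\Xi(0))\,\Xi'(0)\le\frac2\pi\int_0^\pi A(\Xi(e^{i\al}))\sin\al\,d\al
=\frac4\pi\int_0^1\!\int_0^{\pi\gamma_\tau(s)}h(\xi_\tau(s)+i\theta)\,d\theta\,ds .
\]
Because $h\ge0$ and $\gamma_\tau\le\vt$, the right-hand side is at most $4\int h\,d\nu$. This proves the claim, and with it $\cR(\tau,\vt)\ge J_\tau$.
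\end{proof}

We finish by verifying Example~\ref{ex:gauss}. There $\xi_\tau(\cos^2\frac\al2)=R\cos\al$, so $\Xi(\om)=R\om$. Consequently $J_\tau=R/4$ and $\gamma_\tau(s)=\frac{2R}\pi\sqrt{s(1-s)}$. Theorem~\ref{th:explicit} then settles both the case $\vt\equiv1$, $R\le\pi$, and the case $b\ge R$.

Let $b<R$. The measure $\nu$ has mass $b/4$ and is uniform on the ellipse
\[
\{t(R\cos\al+ib\sin\al):\ 0\le t\le1\}.
\]
So it is proportional to $t\,dt\,d\al$. Put $c=\sqrt{R^2-b^2}$. For $h\in\cS$, the function $h\big(\frac{tc}2(w+w^{-1})\big)$ is subharmonic for $w\ne0$. Its circular means are convex and even in $\log|w|$, so the mean over $|w|=(R+b)/c$ is at least the mean over $|w|=1$. In other words, the image of $\nu$ under the map
\[
t(R\cos\al+ib\sin\al)\mapsto tc\cos\al
\]
satisfies \eqref{eq:rule}. This image is a measure on $\bR$ of mass $b/4$. Hence $\cR(\tau,\vt)=b/4$, and Descartes' bound is attained asymptotically.

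\end{document}
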